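\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\d}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Hp}{H_{\rm p}}
\newcommand{\He}{H_{\rm env}}
\newcommand{\Lip}{{\rm Lip}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}
\title{Metal--insulator transition in a tight binding band\\ coupled to static atoms}
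\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf\noindent Abstract.}
An electron in a tight binding band is driven by a constant force and coupled to a chain of identical atoms with finitely many levels. The atoms are never renewed, and the Hamiltonian is time independent and free of disorder. We prove that at weak coupling, for most forces, the electron stays localized for all times, at every temperature. For a rotating wave interaction with many equally spaced levels, at zero temperature, we prove that a stronger coupling produces a steady current and a central limit theorem. In the latter model, forces commensurate with the level spacing produce a current however weak the coupling.

\section{Introduction}

A constant force applied to an electron in a single band produces Bloch oscillations and no current. Conduction requires an environment which absorbs the work done by the force. Bruneau, De Bi\`evre and Pillet \cite{BDP} showed that a beam of two-level atoms is such an environment: the electron drifts, and diffuses around its mean position. In their model each atom is discarded after one interaction, so that the Hamiltonian depends on time (see \cite{BJM} for this scheme). Drift or diffusion has also been derived for time independent Hamiltonians \cite{DFP,DFS,DK}. There the environment is a field with continuous spectrum, which carries the energy away, and the proofs rest on the decay of its correlations.

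Neither mechanism is available if the atoms sit on the lattice and stay there, as in Holstein's model of a molecular crystal \cite{Ho}. The environment then has no dissipation of its own, and the electron meets fresh atoms only by moving. Transport in such media has been studied by perturbation theory and numerically \cite{EH,SPD,Vi}. The closest rigorous results we know concern localization with finitely many degrees of freedom or excitations: perturbed one-body Stark ladders \cite{OP}, finitely many interacting particles in a field \cite{DHLV}, and the disordered Holstein model at bounded energy \cite{MS}. For infinite systems with a few incommensurate frequencies, normal form methods give approximate conservation laws for long but finite times \cite{DV,EHD}.

We show here that static atoms can make an insulator or a conductor. At weak coupling, for arbitrary atoms and any interaction of finite range, the Wannier--Stark ladder survives exactly for most forces. Contact with a thermal environment then produces no current at all (Theorem~\ref{thm:ins}). For a static version of the interaction of \cite{BDP}, with atoms having sufficiently many levels, we obtain drift and diffusion at zero temperature when the coupling is comparable to the level spacing (Theorem~\ref{thm:met}). The same Hamiltonian therefore has both phases. We also show that the forces excluded from the insulating phase are dense (Theorem~\ref{thm:rat}). To our knowledge, neither phase had been established for an electron coupled to an infinite chain of static atoms.

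Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. The insulating phase is treated in Sections~\ref{sec:kam} and~\ref{sec:proof1}. Section~\ref{sec:tree} analyzes the rotating wave model, and Sections~\ref{sec:proof2} and~\ref{sec:proof3} contain the proofs of the two conduction theorems.

\section{Description of the model}\label{sec:model}

On $\ell^2(\Z)$ let $X$ be the position operator, $1_x=|x\rangle\langle x|$, and $T=\sum_x|x+1\rangle\langle x|$. The electron has hopping amplitude $J\ge0$ and feels a force $F>0$:
$$
\Hp=-J(T+T^*)-FX.
$$
With $G=\i JF^{-1}(T-T^*)$ one has
\begin{equation}\label{eq:WS}
\Hp=-F\hat X,\qquad \hat X=\e^{\i G}X\e^{-\i G}=X+\frac JF(T+T^*).
\end{equation}
The eigenvectors $\psi_k=\e^{\i G}|k\rangle$ of $\Hp$ are the rungs of the Wannier--Stark ladder.

Each site carries an atom with states $|0\rangle,\dots,|M\rangle$, $M\ge1$, and energies $0=E_0\le E_1\le\dots\le E_M$. We denote by $\fa_I$ the algebra of operators on the atoms in a finite interval $I$, by $\fa$ the norm closure of the union of these algebras, and by $\tau_x$ the translations. For $\sigma\in\{0,\dots,M\}^\Z$, let $\cH_\sigma$ be the $\ell^2$ space over the configurations $\sigma'$ which differ from $\sigma$ at finitely many sites. The algebra $\fa$ acts on $\cH_\sigma$, and we set
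$$
\He|\sigma'\rangle=\sum_{x}(E_{\sigma'_x}-E_{\sigma_x})|\sigma'\rangle .
$$
A family $(A_a)_{a\in\Z}$ in $\fa$ with $\sum_a\|A_a\|<\infty$ defines a {\sl covariant operator} on $\ell^2(\Z)\otimes\cH_\sigma$,
\begin{equation}\label{eq:cov}
A=\sum_{x,a\in\Z}|x+a\rangle\langle x|\otimes\tau_x(A_a).
\end{equation}
It has finite range if only finitely many $A_a$ are non-zero and each belongs to some $\fa_I$.

Let $V_0$ be any self-adjoint covariant operator of finite range. We attach the atoms either to the sites, $V=V_0$, or to the rungs, $V=\e^{\i G}V_0\e^{-\i G}$. The full Hamiltonian is
\begin{equation}\label{eq:H}
H=\Hp+\He+\lambda V,\qquad\lambda\in\R.
\end{equation}
For example, with $b_x=|0\rangle\langle1|_x$, the choice $V=\sum_x1_x\otimes(b_x+b_x^*)$ gives the Holstein model with two-level atoms.

Let $\rho$ be the initial density matrix of the electron. The expectation of an observable $B$ at time $t$ is
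$$
\langle B\rangle_t=\int{\rm Tr}\big((\rho\otimes|\sigma\rangle\langle\sigma|)\,\e^{\i tH}B\,\e^{-\i tH}\big)\,\d\mathbb P_\beta(\sigma),
$$
where $\mathbb P_\beta$ is the product measure with weights proportional to $\e^{-\beta E_s}$. Zero temperature means $\sigma=0$, and we write $\Omega$ for the corresponding vector of $\cH_0$.

We call {\sl ladder model} the special case
\begin{equation}\label{eq:ladder}
E_s=sE\quad(E>0),\qquad V=\sum_{k\in\Z}\sum_{s=1}^M|\psi_{k+1}\rangle\langle\psi_k|\otimes|s\rangle\langle0|_k+{\rm h.c.}
\end{equation}
The electron descends one rung by exciting the atom attached to it, and climbs back by the reverse process. Since $T=\sum_k|\psi_{k+1}\rangle\langle\psi_k|$, for $M=1$ this is the interaction $Tb^*+T^*b$ of \cite{BDP}, with one static atom per rung in place of the beam. At zero temperature the dynamics is unchanged if each atom is replaced by $M$ oscillators of frequencies $E,\dots,ME$ and $|s\rangle\langle0|$ by the corresponding creation operator, because no rung ever holds two quanta.

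\section{Results and discussion}\label{sec:results}

The first result holds for every Hamiltonian of the form \eqref{eq:H}.

\begin{theorem}\label{thm:ins}
Fix $J$, the atoms, $V_0$, an interval $[F_1,F_2]\subset\,]0,\infty[$ and $\kappa>0$. There are $\lambda_0,C>0$ such that for $|\lambda|\le\lambda_0$ there is a closed set $\cF_\lambda\subset[F_1,F_2]$ with
$$
\big|[F_1,F_2]\setminus\cF_\lambda\big|\le C|\lambda|^{1/20}
$$
on which the following holds, for every configuration $\sigma$.
\begin{enumerate}
\item There are a self-adjoint $d\in\fa$ and a unitary $U$, with $\|d\|\le C|\lambda|$ and $\|U-1\|\le C|\lambda|^{1/2}$, such that
$$
UHU^*=\sum_{k\in\Z}|\psi_k\rangle\langle\psi_k|\otimes\big(-Fk+\He+\tau_k(d)\big).
$$
\item For all $t\in\R$ and $x,x'\in\Z$,
$$
\|1_{x'}\e^{-\i tH}1_x\|\le C\e^{-\kappa|x-x'|},\qquad
\|\e^{\i tH}X\e^{-\i tH}-X\|\le\frac{4J}F+C|\lambda|^{1/2}.
$$
In particular, if ${\rm Tr}\,\rho X^2<\infty$, then $\sup_t\langle X^2\rangle_t<\infty$ at every temperature.
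\item If $E_1>0$ and $\sigma=0$, there is ${\cal E}\in\R$ such that for every unit vector $\varphi\in\ell^2(\Z)$
$$
\sup_{t\in\R}\big\|\e^{-\i tH}\varphi\otimes\Omega-(\e^{-\i t(\Hp+{\cal E})}\varphi)\otimes\Omega\big\|\le C|\lambda|^{1/2}.
$$
\end{enumerate}
\end{theorem}

Thus the drift velocity and the diffusion constant are exactly zero, and at zero temperature the Bloch oscillations go on forever. Energy conservation does not explain this when $F<E_M$. The atoms can then absorb the work done by the force, and the number of nearly resonant states within distance $\ell$ typically grows exponentially with $\ell$.

The proof is a KAM iteration, in the tradition of \cite{Be}. The operator to be inverted at each step involves infinitely many atoms. However, the electron affects the atoms at distance $r$ only to order $\e^{-2\kappa r}$, while the number of states of the nearer atoms is $(M+1)^{2r+1}$. For large $\kappa$, the relevant frequencies can therefore be covered by few short intervals, and the force can avoid them. This comparison of a decay rate with an entropy is familiar from the stability criterion of \cite{DH} for many-body localization.

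At larger coupling the behaviour can be entirely different. Recall that $\alpha\in\R$ is Diophantine if ${\rm dist}(q\alpha,\Z)\ge cq^{-A}$ for some $c,A>0$ and all integers $q\ge1$. Almost every number is Diophantine.

\begin{theorem}\label{thm:met}
For every $L\ge1$ there is $M_0$ with the following property. Consider the ladder model at zero temperature, with $M\ge M_0$, $E\le|\lambda|\le LE$, and $F/E\in[M/4,3M/4]$ Diophantine. There are constants $v\ge\pi\lambda^2/(2E)$ and $D>0$, independent of $\rho$, such that:
\begin{enumerate}
\item For every $\rho$ and every bounded continuous $f$,
$$
\lim_{t\to\infty}\Big\langle f\Big(\frac{X-vt}{\sqrt{2Dt}}\Big)\Big\rangle_t=\int f(x)\,\e^{-x^2/2}\frac{\d x}{\sqrt{2\pi}}.
$$
\item If ${\rm Tr}\,\rho X^2<\infty$, then $\langle X\rangle_t/t\to v$.
\end{enumerate}
\end{theorem}

This is the drift and central limit theorem of \cite{BDP} for a time independent Hamiltonian with finite dimensional atoms. The correlation functions of the free atoms are periodic in time and do not decay. Conduction occurs because the golden rule rate $2\pi\lambda^2/E$ exceeds the level spacing, so that the electron moves on before the atom it has excited can return the energy.

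The two theorems together give a metal--insulator transition. Fix the ladder model with $M\ge M_0$, take $[F_1,F_2]=[ME/4,3ME/4]$, and let $\lambda$ be small. For almost every $F\in\cF_\lambda$, the electron is localized at coupling $\lambda$, and it drifts and diffuses at coupling $E$.

The exceptional set in Theorem~\ref{thm:ins} cannot be removed.

\begin{theorem}\label{thm:rat}
Consider the ladder model at zero temperature, with any $M\ge2$ and any $\lambda\ne0$, and let $\rho=|\psi_0\rangle\langle\psi_0|$.
\begin{enumerate}
\item If $F/E\in\,]1,M[$ is rational, then
$\displaystyle\liminf_{t\to\infty}\frac1{t^2}\int_0^t\langle X\rangle_{t'}\,\d t'>0$.
\item For $F$ in a dense $G_\delta$ subset of $]E,ME[$,
$\displaystyle\limsup_{t\to\infty}\frac{\log t}t\langle X\rangle_t=\infty$.
\end{enumerate}
\end{theorem}

At weak coupling the current is therefore positive on a dense set of forces and zero on a set of nearly full measure.

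Theorems~\ref{thm:met} and~\ref{thm:rat} use the fact that the states accessible from the vacuum form a tree, as in the retraceable path approximation \cite{BR}. The recursion for the Green function and the flux identity \eqref{eq:ward} are standard on trees \cite{Kl,KLW}. Equally spaced levels with equal couplings were used by Bixon and Jortner \cite{BJ} to model irreversible decay, and the Baire argument follows \cite{La}.

\medskip
{\bf\noindent Remark.} The conducting phase is established only for the rotating wave interaction \eqref{eq:ladder} at zero temperature. In that model the temperature restriction is necessary, since an excited atom ahead of the electron cannot be passed. Conduction for general interactions at positive temperature remains open. So does the analogue of Theorem~\ref{thm:ins} for harmonic oscillators in general. We do not locate a critical coupling.

\section{Elimination of the hopping}\label{sec:kam}

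Throughout this section $H_0=-FX+\He$. A covariant operator $A$ is called {\sl diagonal} if $A_a=0$ for $a\ne0$, and {\sl off-diagonal} if $A_0=0$.

\subsection{Covariant operators}

For $a\in\Z$ and $r\ge0$ put $I(a,r)=[\min(0,a)-r,\max(0,a)+r]$. This interval has $n=|a|+2r+1$ sites. Let $\E_{a,r}:\fa\to\fa_{I(a,r)}$ be the normalized partial trace, and $\E_{a,-1}=0$. For $\kappa\ge1$ define
$$
A_{a,r}=(\E_{a,r}-\E_{a,r-1})A_a,\qquad
\|A\|_\kappa=4\sum_{a,r}\e^{\kappa(|a|+2r)}\|A_{a,r}\|,
$$
and let $\cB_\kappa$ be the space of covariant operators for which this norm is finite. Clearly $\|A\|\le\|A\|_\kappa$ and $\|A_a\|\le\e^{-\kappa|a|}\|A\|_\kappa$.

\begin{lemma}\label{lem:alg}
If $A_a=\sum_rB_{a,r}$ with $B_{a,r}\in\fa_{I(a,r)}$, then
\begin{equation}\label{eq:dec}
\|A\|_\kappa\le16\sum_{a,r}\e^{\kappa(|a|+2r)}\|B_{a,r}\|.
\end{equation}
The space $\cB_\kappa$ is a Banach $*$-algebra. Its elements preserve the domain of $H_0$ and have a bounded commutator with $H_0$.
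\end{lemma}

\begin{proof}
We have $\|A_{a,r}\|\le2\sum_{r'\ge r}\|B_{a,r'}\|$, which gives \eqref{eq:dec} because $2/(1-\e^{-2})\le4$. Next, $(AB)_c=\sum_{a+b=c}\tau_b(A_a)B_b$. The operator $\tau_b(A_{a,r})B_{b,r'}$ is supported in $I(c,r'')$, where
$$
r''=\max(r,r')+\tfrac12(|a|+|b|-|c|).
$$
Since $|c|+2r''\le|a|+2r+|b|+2r'$, the bound \eqref{eq:dec} yields $\|AB\|_\kappa\le\|A\|_\kappa\|B\|_\kappa$. The involution is isometric, as $(A^*)_{-a}=\tau_{-a}(A_a^*)$. Finally, the commutator with $H_0$ replaces $A_{a,r}$ by $-FaA_{a,r}+[\He,A_{a,r}]$, whose norm is at most $Cn\|A_{a,r}\|$.
\end{proof}

For a function $A$ from a closed set $\cF\subset[F_1,F_2]$ to $\cB_\kappa$, let $\Lip_\kappa A$ be its Lipschitz constant, and put $|A|_\kappa=\sup_\cF\|A\|_\kappa+\Lip_\kappa A$. This norm is again submultiplicative.

\subsection{The homological equation}

From now on in this section we fix $C_0\ge1$ and
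$$
\kappa\ge4\log(M+1),\qquad p=4M+6 .
$$
Constants depend only on $\kappa$, $C_0$ and $M$.

\begin{lemma}\label{lem:hom}
Let $\kappa\le\kappa'-\eta<\kappa'\le\kappa+1$ and $0<\gamma\le1$. Let $N$ be a self-adjoint diagonal operator depending on $F\in\cF$, with $\|N\|_{\kappa'}\le C_0$ and $\Lip_{\kappa'}N\le1/4$. There is a closed set $\cF'\subset\cF$ with $|\cF\setminus\cF'|\le C\gamma$ such that, on $\cF'$, for each off-diagonal $P\in\cB_{\kappa'}$, the equation
\begin{equation}\label{eq:hom}
\cS Y:=[H_0+N,Y]=P
\end{equation}
has a unique off-diagonal solution $Y\in\cB_\kappa$. It satisfies
$$
|Y|_{\kappa'-\eta}\le C\gamma^{-8}\eta^{-4p-1}|P|_{\kappa'},
$$
and $Y^*=-Y$ if $P^*=P$.
\end{lemma}

\begin{proof}
Write $d=N_0$ and $d^{(r)}=\E_{0,r}d$, so that $\|d-d^{(r)}\|\le C_0\e^{-2\kappa r}$. In components,
$$
(\cS Y)_a=-FaY_a+[\He,Y_a]+\tau_a(d)Y_a-Y_ad.
$$
For $a\ne0$, let $h$ be the free Hamiltonian of the atoms in $I(a,r)$. On $\fa_{I(a,r)}$ define
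$$
\cS_{a,r}Z=K'Z-ZK,\qquad K=h+d^{(r)},\qquad K'=-Fa+h+\tau_a(d^{(r)}).
$$
Let $\cF'$ be the set of $F\in\cF$ for which
\begin{equation}\label{eq:nonres}
{\rm dist}({\rm sp}\,K,{\rm sp}\,K')\ge\delta:=\gamma^2n^{-p}\qquad\text{for all }a\ne0,\ r\ge0 .
\end{equation}

{\sl The excluded set.} Fix $a$ and $r$, and put $\ell=\min\big(r,\lceil(2\kappa)^{-1}\log\delta^{-1}\rceil\big)$. Replacing $d^{(r)}$ by $d^{(\ell)}$ moves both spectra by at most $C_0\delta$. After this replacement, the eigenvalues of $K$ are the numbers $\mu_i(F)+\epsilon$, and those of $K'$ are the same numbers minus $Fa$. Here the $\mu_i$ are the $(M+1)^{2\ell+1}$ ordered eigenvalues of the interacting block of atoms $[-\ell,\ell]$. They are Lipschitz in $F$ with constant $1/4$. The number $\epsilon$ is the energy of the remaining free atoms. It depends only on how many of them occupy each level, so it takes at most $(2n)^M$ values.

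If \eqref{eq:nonres} fails, then for some $i,j,\epsilon,\epsilon'$
$$
|Fa+\mu_i(F)-\mu_j(F)+\epsilon-\epsilon'|\le(1+2C_0)\delta .
$$
Since $|a|\ge1$, each such inequality confines $F$ to an interval of length $C\delta$. By the choice of $\kappa$, we have $(M+1)^{4\ell+2}\le C\delta^{-1/2}$. The measure excluded for the pair $(a,r)$ is thus at most $C\delta^{1/2}n^{2M}=C\gamma n^{-3}$. Summing over $(a,r)$ gives $|\cF\setminus\cF'|\le C\gamma$.

{\sl Existence.} Choose $f\in L^1(\R)$ with $\int f(t)\e^{\i tx}\d t=1/x$ for $|x|\ge1$. As in \cite{BDM}, condition \eqref{eq:nonres} gives
$$
\cS_{a,r}^{-1}Z=\frac1\delta\int f(t)\,\e^{\i tK'/\delta}Z\,\e^{-\i tK/\delta}\,\d t,
\qquad\|\cS_{a,r}^{-1}Z\|\le\frac C\delta\|Z\|,
$$
with no dependence on the dimension. Put $Y_a^{(r)}=\cS_{a,r}^{-1}\E_{a,r}P_a$ and $Y_a^{(-1)}=0$. Then
$$
\cS_{a,r}\big(Y_a^{(r)}-Y_a^{(r-1)}\big)=P_{a,r}-\tau_a(N_{0,r})Y_a^{(r-1)}+Y_a^{(r-1)}N_{0,r},
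$$
and consequently
$$
\|Y_a^{(r)}-Y_a^{(r-1)}\|\le C\delta^{-1}\|P_{a,r}\|+C\delta^{-2}\|N_{0,r}\|\,\|P_a\|.
$$
We multiply by $\e^{(\kappa'-\eta)(|a|+2r)}$ and sum. In the last term the factor $\e^{2\kappa'r}$ goes with $N_{0,r}$ and the factor $\e^{\kappa'|a|}$ with $P_a$. By \eqref{eq:dec}, the limits $Y_a=\lim_rY_a^{(r)}$ define a solution of \eqref{eq:hom} with
\begin{equation}\label{eq:solbound}
\|Y\|_{\kappa'-\eta}\le C\gamma^{-4}\eta^{-2p}\|P\|_{\kappa'}.
\end{equation}

{\sl Uniqueness.} Suppose that $\cS Z=0$ with $Z$ off-diagonal. Applying $\E_{a,r}$ gives
$$
\|\cS_{a,r}\E_{a,r}Z_a\|\le2\|d-d^{(r)}\|\,\|Z_a\|.
$$
Hence $\|\E_{a,r}Z_a\|\le Cn^p\gamma^{-2}\e^{-2\kappa r}\|Z_a\|\to0$ as $r\to\infty$, and $Z=0$. Since $\cS(Y^*)=-(\cS Y)^*$, uniqueness also gives the last assertion.

{\sl Dependence on $F$.} For $F,F'\in\cF'$,
$$
\cS(F)\big(Y(F)-Y(F')\big)=P(F)-P(F')+\big[(F-F')X-N(F)+N(F'),\,Y(F')\big].
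$$
The right hand side is off-diagonal. The commutator with $X$ costs a factor $C/\eta$ when the index of the norm is lowered by $\eta/3$. Two applications of \eqref{eq:solbound}, each with loss $\eta/3$, give the Lipschitz bound.
\end{proof}

\subsection{The iteration}

\begin{proposition}\label{prop:kam}
Let $N$ and $P$ be self-adjoint and depend on $F\in[F_1,F_2]$. Assume that $N$ is diagonal with $\|N\|_{\kappa+1}\le C_0-1/2$ and $\Lip_{\kappa+1}N\le1/8$, and that $P$ is off-diagonal with $|P|_{\kappa+1}\le\varepsilon$. If $\varepsilon$ is small enough, there is a closed set, whose complement in $[F_1,F_2]$ has measure at most $C\varepsilon^{1/20}$, on which
$$
W(H_0+N+P)W^*=H_0+N_\infty .
$$
Here $W$ is unitary, $N_\infty$ is diagonal, $\|W-1\|_\kappa\le\varepsilon^{1/2}$ and $\|N_\infty-N\|_\kappa\le2\varepsilon$.
\end{proposition}

\begin{proof}
If $Y$ solves \eqref{eq:hom}, then
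$$
\e^Y(H_0+N+P)\e^{-Y}=H_0+N+Q,\qquad Q=\sum_{k\ge1}\frac k{(k+1)!}\,{\rm ad}_Y^k(P).
$$
We add the diagonal part of $Q$ to $N$ and take its off-diagonal part as the new $P$. At step $j\ge0$ we apply Lemma~\ref{lem:hom} with
$$
\kappa'=\kappa_j=\kappa+2^{-j},\qquad\eta=2^{-j-1},\qquad\gamma=2^{-j}\varepsilon^{1/20}.
$$
Let $\varepsilon_j$ bound $|P^{(j)}|_{\kappa_j}$. There is a constant $B\ge1$ such that
$$
|Y^{(j)}|_{\kappa_{j+1}}\le B^{j+1}\varepsilon^{-2/5}\varepsilon_j,\qquad
|Q^{(j)}|_{\kappa_{j+1}}\le B^{j+1}\varepsilon^{-2/5}\varepsilon_j^2,
$$
the second bound being valid when the right hand side of the first is at most $1$. If $2B^2\varepsilon^{3/5}\le1$, induction shows that we may take $\varepsilon_j=(2B)^{-j}\varepsilon$, and that $|Y^{(j)}|_{\kappa_{j+1}}\le2^{-j}B\varepsilon^{3/5}$. The corrections to $N$ add up to at most $2\varepsilon$, so for small $\varepsilon$ the hypotheses of the lemma persist. The excluded measures add up to at most $C\varepsilon^{1/20}$. The products $\e^{Y^{(j)}}\cdots\e^{Y^{(0)}}$ converge in $\cB_\kappa$ to a unitary $W$ with the stated properties.
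\end{proof}

\section{Proof of Theorem~\ref{thm:ins}}\label{sec:proof1}

We may assume that $\kappa\ge4\log(M+1)$. The operator $G$ is covariant, of finite range, and Lipschitz in $F$. By \eqref{eq:WS} and Lemma~\ref{lem:alg},
$$
\e^{-\i G}H\e^{\i G}=H_0+\lambda\widetilde V,\qquad|\widetilde V|_{\kappa+1}\le C,
$$
for both ways of attaching the atoms. Apply Proposition~\ref{prop:kam} to the diagonal and off-diagonal parts of $\lambda\widetilde V$, with $\varepsilon=C|\lambda|$. The construction takes place in $\fa$ and does not involve $\sigma$. Part~1 follows, with $U=\e^{\i G}W\e^{-\i G}$ and $d=(N_\infty)_0$.

Put $W'=W\e^{-\i G}\in\cB_\kappa$. Since $H_0+N_\infty$ commutes with every $1_k$,
$$
\|1_{x'}\e^{-\i tH}1_x\|\le\sum_k\|W'_{k-x'}\|\,\|W'_{k-x}\|\le\|W'\|_\kappa^2\,\e^{-\kappa|x-x'|}.
$$
The operator $W'^*XW'$ is conserved, and its difference from $\hat X$ has norm $\|[X,W]\|\le\|W-1\|_\kappa$. As $\|\hat X-X\|\le2J/F$, this proves Part~2.

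If $E_1>0$, then $\Omega$ is a simple isolated ground state of $\He$ on $\cH_0$. For small $\lambda$, the operator $\He+\tau_k(d)$ therefore has a normalized ground state within distance $C|\lambda|$ of $\Omega$. Its energy $\cal E$ does not depend on $k$, because the translations are unitarily implemented on $\cH_0$. Part~3 now follows from Part~1. \qed

\section{The ladder model}\label{sec:tree}

We choose units such that $E=1$, and put $\delta_s=s-F$.

\subsection{Reduction to a tree}

For a word $w=(s_1,\dots,s_x)$ in the letters $1,\dots,M$, let $|w\rangle$ be the state in which the electron is on rung $x$, the atoms $0,\dots,x-1$ are in the states $s_1,\dots,s_x$, and all other atoms are in their ground state. These vectors span an invariant subspace, which contains $|\emptyset\rangle=\psi_0\otimes\Omega$. On it, $H$ is $\lambda$ times the adjacency operator of the tree of words, plus the potential $\delta_{s_1}+\dots+\delta_{s_x}$. We write
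$$
p_t(x)=\sum_{|w|=x}|\langle w|\e^{-\i tH}|\emptyset\rangle|^2
$$
for the distribution of $\hat X$ at time $t$.

The subtree above the word $(s)$ is a copy of the whole tree, with the potential shifted by $\delta_s$. For $\Im z>0$, the Schur complement formula therefore shows that $m(z)=\langle\emptyset|(H-z)^{-1}|\emptyset\rangle$ satisfies
\begin{equation}\label{eq:rec}
m(z)=-\frac1{z+\Sigma(z)},\qquad\Sigma(z)=\lambda^2\sum_{s=1}^Mm(z-\delta_s),
\end{equation}
and that
\begin{equation}\label{eq:green}
\langle w|(H-z)^{-1}|\emptyset\rangle=m(z)\prod_{i=1}^x\big(-\lambda\,m(z-\delta_{s_1}-\dots-\delta_{s_i})\big).
\end{equation}
Put $y(z)=\Im(z+\Sigma(z))$. Then $\Im m=|m|^2y$, so
\begin{equation}\label{eq:ward}
y(z)=\Im z+\lambda^2\sum_{s=1}^M|m(z-\delta_s)|^2\,y(z-\delta_s).
\end{equation}

\subsection{Analytic continuation}

In the rest of this section and in the next one, we assume the hypotheses of Theorem~\ref{thm:met} and put $g=\pi\lambda^2\ge\pi$. In this section, constants depend only on $L$.

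\begin{lemma}\label{lem:strip}
For $M$ large enough, $\Sigma$ and $m$ extend analytically to the strip $|\Im z|<1$, where
\begin{equation}\label{eq:ab}
|\Sigma(z)|\le M^{1/4},\qquad\Im\Sigma(z)\ge g/2\quad\text{if }|\Re z|\le\sqrt M .
\end{equation}
Moreover, on the real axis,
\begin{equation}\label{eq:msum}
\sum_{k\in\Z}|m(\xi+k)|^2\le C,\qquad|m(\xi)|\le2/|\xi|\quad\text{if }|\xi|>\sqrt M.
\end{equation}
\end{lemma}

\begin{proof}
Call a point of the strip {\sl inner} if $|\Re z|\le\sqrt M$, and {\sl outer} otherwise. Let $\cal C$ be the set of analytic functions $\Sigma$ on the strip which satisfy \eqref{eq:ab} and
\begin{equation}\label{eq:slow}
|\Sigma(z+1)-\Sigma(z)|\le32\lambda^2/M\qquad\text{for inner }z .
\end{equation}
For $\Sigma\in\cal C$, define $m=-1/(z+\Sigma)$ and $\Phi\Sigma(z)=\lambda^2\sum_sm(z+F-s)$. At inner points $\Im(z+\Sigma)>1/2$, and at outer points $|z+\Sigma|\ge|z|/2$. Thus $m$ is analytic. We claim that $\Phi\Sigma\in\cal C$.

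Fix $z_0$ in the strip with $0\le\Re z_0<1$, and put $\zeta=z_0+\Sigma(z_0)$. Then $\Im\zeta>1/2$ and $|\zeta|\le2M^{1/4}$. By \eqref{eq:slow}, $\Sigma(z_0+k)=\Sigma(z_0)+O(M^{-1/2})$ as long as $z_0+k$ is inner. Hence
\begin{equation}\label{eq:mapprox}
m(z_0+k)=
\begin{cases}
-(\zeta+k)^{-1}+O\big(M^{-1/2}|\zeta+k|^{-2}\big)&\text{for inner }z_0+k,\\[2pt]
-k^{-1}+O\big(M^{1/4}k^{-2}\big)&\text{for outer }z_0+k.
\end{cases}
\end{equation}
This gives \eqref{eq:msum}. It also shows that the sum of $|m|$ over any $M$ consecutive points $z_0+k$ is at most $C\log M$. So $|\Phi\Sigma|\le M^{1/4}$ for large $M$.

Now let $z$ be inner, and choose $z_0\in z+F+\Z$. Since $F$ and $M-F$ are at least $M/4$, the points $z+F-s$ include all inner points of $z_0+\Z$. By \eqref{eq:mapprox},
$$
\Im\Phi\Sigma(z)=\lambda^2\sum_{k\in\Z}\frac{\Im\zeta}{|\zeta+k|^2}+O(M^{-1/4})
=\frac{g\sinh(2\pi\Im\zeta)}{\cosh(2\pi\Im\zeta)-\cos(2\pi\Re\zeta)}+O(M^{-1/4}).
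$$
The main term is at least $g\tanh(\pi/2)>0.9\,g$, which gives the second bound in \eqref{eq:ab}. Finally the sum telescopes,
$$
\Phi\Sigma(z+1)-\Phi\Sigma(z)=\lambda^2\big(m(z+F)-m(z+F-M)\big),
$$
and both arguments on the right have modulus at least $M/8$. This gives \eqref{eq:slow} and proves the claim.

The constant function $\i g$ belongs to $\cal C$. Its iterates under $\Phi$ are analytic on $\Im z>-1$ and locally uniformly bounded there: in the upper half plane they have non-negative imaginary part, so that $|m|\le1/\Im z$. On $\Im z\ge2|\lambda|\sqrt M$, the map $\Phi$ is a contraction on such functions, and the function $\Sigma$ of \eqref{eq:rec} is its fixed point. By Vitali's theorem the iterates converge on $\Im z>-1$. The limit is the required extension, and it belongs to $\cal C$.
\end{proof}

\subsection{The transfer operator}

For real $\xi$ let $\nu(\xi)=|m(\xi)|^2$. On the space $C_b(\R)$ of bounded continuous functions define the positive operator
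$$
\cL f(\xi)=\lambda^2\sum_{s=1}^M(\nu f)(\xi-\delta_s).
$$
By \eqref{eq:ward} and Lemma~\ref{lem:strip}, we have $\cL y=y$ and $0\le y\le M^{1/4}$, and $y\ge g/2$ on $[-\sqrt M,\sqrt M]$. The function $\nu$ never vanishes. The points reached from $\xi$ in $n$ steps are $\xi+nF-k$ with $n\le k\le Mn$. Since $F\in\,]1,M[$ is irrational, these points, for all $n$ together, are dense in $\R$. In particular $y>0$ everywhere.

Let $\chi$ be the indicator function of $\{|\xi|>\sqrt M\}$. By \eqref{eq:msum}, $\cL\chi\le1/2$ for large $M$. From $1\le2y/g+\chi$ we get $\cL^x1\le2y/g+\frac12\cL^{x-1}1$, and so
\begin{equation}\label{eq:power}
\cL^x1\le4y/g+2^{-x}.
\end{equation}
Thus the powers of $\cL$ are uniformly bounded. Let $\cal N$ be the closure of $(1-\cL)C_b(\R)$.

\begin{lemma}\label{lem:erg}
For $M$ large enough, there is a positive linear functional $c$ on $C_b(\R)$, with $c\circ\cL=c$ and $c(y)=1$, such that:
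\begin{enumerate}
\item $f-c(f)y\in\cal N$ for all $f\in C_b(\R)$.
\item If $f$ is bounded and analytic in a strip around $\R$, then $f-c(f)y=(1-\cL)u$ for some $u\in C_b(\R)$.
\item If $f\ge0$ and $f\ne0$, then $c(f)>0$. Moreover $c(1)\le4/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compare $\cL$ with the sum over the whole lattice. Put
$$
\cP f(\xi)=\lambda^2\sum_{k\in\Z}(\nu f)(\xi+k),\qquad\cR f(\xi)=\cL f(\xi)-\cP f(\xi+F).
$$
We use the norm $\sup|f|/\varpi$, where $\varpi=1$ on $[-M/8,M/8]$ and $\varpi=\sqrt M$ elsewhere. By \eqref{eq:msum}, the terms of $\cP\varpi$ with argument of modulus at least $M/8$ add up to at most $CM^{-1/2}$. Hence $\cP\varpi\le C$. For $|\xi|\le M/8$, only such terms occur in $\cR f(\xi)$. It follows that $\|\cR\|\le CM^{-1/2}$.

The function $\cP y$ is $1$-periodic, and $\cP y(\xi+F)\ge y(\xi)\ge g/2$ for $\xi\in[0,1]$. So the operator
$$
\Pi f=f-y\,\frac{\cP f}{\cP y}
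$$
has norm at most $CM^{1/4}$, and $\cP\Pi=0$. For large $M$, the equation $u=\Pi(f+\cR u)$ is solved by a Neumann series. Then $\cP u=0$, so $\cL u=\cR u$, and
\begin{equation}\label{eq:split}
f=(1-\cL)u+\psi y,\qquad\psi=\frac{\cP(f+\cR u)}{\cP y}.
\end{equation}
The function $\psi$ is continuous and $1$-periodic. For any $1$-periodic $\varphi$ we have
\begin{equation}\label{eq:rot}
(1-\cL)(\varphi y)=\big(\varphi-\varphi(\,\cdot+F)\big)y .
\end{equation}
Define $c(f)=\int_0^1\psi$. The function $\psi-c(f)$ is a uniform limit of trigonometric polynomials of mean zero. Each of these has the form $\varphi-\varphi(\,\cdot+F)$, since $F$ is irrational. This proves Part~1. By \eqref{eq:power}, the Ces\`aro means of $\cL^xf$ then converge uniformly to $c(f)y$. Hence $c$ is positive and invariant, $c(y)=1$, and $c(1)\le4/g$.

The functions $\nu$ and $y$ extend analytically off the real axis, as $m(\xi)\overline{m(\bar\xi)}$ and $(\Sigma(\xi)-\overline{\Sigma(\bar\xi)})/2\i$. The ratio $m'/m$ is bounded on $|\Im z|\le1/2$. On a sufficiently thin strip, whose width may depend on $M$, we therefore have $|\nu(\xi)|\le2\nu(\Re\xi)$, $|y|\le2M^{1/4}$ and $|\cP y|\ge g/4$. The same Neumann series then converges among bounded analytic functions. So $\psi$ is analytic if $f$ is. Since $F$ is Diophantine, the equation $\varphi-\varphi(\,\cdot+F)=\psi-c(f)$ is solved by a convergent Fourier series. Together with \eqref{eq:split} and \eqref{eq:rot}, this proves Part~2.

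Finally let $f\ge0$, $f\ne0$. By the density of the reachable points and compactness, there are $N$ and $\varepsilon>0$ such that $f_N=\sum_{n\le N}\cL^nf\ge\varepsilon$ on $[-\sqrt M,\sqrt M]$. Then $\cL1\le\varepsilon^{-1}\cL f_N+1/2$, so $c(1)\le2(N+1)c(f)/\varepsilon$. Since $c(y)=1$ forces $c(1)>0$, we get $c(f)>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:met}}\label{sec:proof2}

We now fix $M$, on which constants may depend, and define
$$
v=2/c(1)\ge g/2 .
$$
For $\omega\in\R$, let $\cL_\omega$ be the operator obtained from $\cL$ by replacing $\nu$ with
$$
\nu_\omega(\xi)=m(\xi+\omega/2)\,\overline{m(\xi-\omega/2)}.
$$
Let $|\cL_\omega|$ be the one obtained by replacing $\nu$ with $|\nu_\omega|$. The Green functions \eqref{eq:green} are continuous up to the real axis and are $O(1/|z|)$ at infinity. Plancherel's formula therefore gives
\begin{equation}\label{eq:phat}
\hat p_x(\omega):=\int_0^\infty\e^{\i\omega t}p_t(x)\,\d t=\frac1{2\pi}\int\nu_\omega(\xi)\,(\cL_\omega^x1)(\xi)\,\d\xi .
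\end{equation}
By the Cauchy--Schwarz inequality for the sum over words,
$$
|\cL_\omega|^x1(\xi)\le\big(\cL^x1(\xi+\omega/2)\;\cL^x1(\xi-\omega/2)\big)^{1/2}.
$$
So the powers of $\cL_\omega$ and $|\cL_\omega|$ are bounded uniformly in $\omega$. Put $\theta=\Im(m'/m)$ and $a=\log\nu$. By Lemma~\ref{lem:strip} and Cauchy's estimates, uniformly on $\R$,
\begin{equation}\label{eq:nuexp}
\nu_\omega=\nu\,\exp\big(\i\omega\theta+\omega^2a''/8+O(|\omega|^3)\big).
\end{equation}

\begin{lemma}\label{lem:asym}
There is $\Gamma>0$ such that, as $\omega\to0$ with $\omega^2x$ bounded,
\begin{equation}\label{eq:asym}
\big\|\cL_\omega^xy-\e^{\i\omega x/v-\Gamma\omega^2x/2}\,y\big\|_\infty\to0 .
\end{equation}
\end{lemma}

\begin{proof}
{\sl First order.} Put $Z(\xi)=\xi+\Sigma(\xi)$ and $Z_\omega(\xi)=Z(\xi+\omega/2)-\overline{Z(\xi-\omega/2)}$. The recursion \eqref{eq:rec} gives $Z_\omega=\omega+\cL_\omega Z_\omega$. Since $Z_\omega=2\i y+\omega\,\Re Z'+O(\omega^2)$, the terms of first order read
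$$
\Re Z'=1+\cL(\Re Z'-2\theta y).
$$
Applying $c$ gives $c(\theta y)=c(1)/2=1/v$. Put $\alpha=\theta-1/v$. By Part~2 of Lemma~\ref{lem:erg}, there is a bounded real function $u$ with $(1-\cL)u=\cL(\alpha y)$.

{\sl Second order.} By \eqref{eq:nuexp},
$$
\e^{-\i\omega/v}\cL_\omega(y+\i\omega u)=y+\i\omega u+\omega^2h+O(|\omega|^3),\qquad
h=\cL\Big(\frac{a''y}8-\frac{\alpha^2y}2-\alpha u\Big).
$$
Define $\Gamma=-2c(h)$. Given $\varepsilon>0$, Part~1 of Lemma~\ref{lem:erg} provides $u_2$ such that $\|h+\Gamma y/2-(1-\cL)u_2\|_\infty\le\varepsilon$. Then $f_\omega=y+\i\omega u+\omega^2u_2$ satisfies
$$
\big\|\e^{-\i\omega/v}\cL_\omega f_\omega-\e^{-\Gamma\omega^2/2}f_\omega\big\|_\infty\le\varepsilon\omega^2+C_\varepsilon|\omega|^3 .
$$
We iterate $x$ times, using the uniform bound on the powers of $\cL_\omega$. Letting $\omega\to0$ and then $\varepsilon\to0$ proves \eqref{eq:asym}.

{\sl Positivity.} The same argument, with $\alpha=u=0$, shows that
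$$
\big\||\cL_\omega|^xy-\e^{c(a''y)\omega^2x/8}y\big\|_\infty\to0 .
$$
As $|\cL_\omega^xy|\le|\cL_\omega|^xy$, it follows that $\Gamma\ge-c(a''y)/4$. It remains to prove that $c(a''y)<0$.

Put $b=a'y+y'$. Differentiating $y=\cL y$ twice gives
$$
y'=\cL b,\qquad y''=\cL(a''y+a'^2y+2a'y'+y'').
$$
The function $y'^2/y$ is bounded, because $y>0$ and $y''$ is bounded. Applying $c$ to the second identity therefore yields
$$
-c(a''y)=c\Big(\frac{b^2}y-\frac{y'^2}y\Big)=c\Big(\cL\Big(\frac{b^2}y\Big)-\frac{(\cL b)^2}{\cL y}\Big).
$$
The last function is non-negative by the Cauchy--Schwarz inequality. If it vanished identically, then $b/y=(\log\Im m)'$ would take the same value at all the points $\xi-\delta_s$, for every $\xi$, and so would be $1$-periodic. Then $\Im m(\xi+1)/\Im m(\xi)$ would be constant. This is impossible for a positive function that is integrable on $\R$. Part~3 of Lemma~\ref{lem:erg} now gives $c(a''y)<0$.
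\end{proof}

We turn to the central limit theorem, with
$$
2D=\Gamma v^3 .
$$
Fix $f\in C_c^\infty(\R)$, and a Schwartz function $k\ge0$ with $\int k=1$ whose Fourier transform $\hat k(\omega)=\int\e^{-\i\omega t}k(t)\,\d t$ has compact support. Put $f_x=f((x-vt)/\sqrt t)$ and
$$
I_t=\int_0^\infty k\Big(\frac{t'-t}{\varepsilon\sqrt t}\Big)\sum_xf_x\,p_{t'}(x)\,\frac{\d t'}{\varepsilon\sqrt t}.
$$
The hopping is bounded and $|f_{x+1}-f_x|\le C/\sqrt t$. So the derivative of $\sum_xf_xp_{t'}(x)$ with respect to $t'$ is $O(t^{-1/2})$, and
\begin{equation}\label{eq:smooth}
\limsup_{t\to\infty}\Big|I_t-\sum_xf_x\,p_t(x)\Big|\le C\varepsilon .
\end{equation}
On the other hand,
$$
I_t=\int\hat k(\varepsilon\omega)\,\e^{-\i\omega\sqrt t}\,\frac1{\sqrt t}\sum_xf_x\,\hat p_x\Big(\frac\omega{\sqrt t}\Big)\frac{\d\omega}{2\pi},
$$
where $\omega$ ranges over a fixed compact set.

We insert \eqref{eq:phat} and replace the function $1$ by $c(1)y=2y/v$. To justify this, note that for $u\in C_b(\R)$ and $\omega'=\omega/\sqrt t$, summation by parts gives
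$$
\sum_xf_x\cL_{\omega'}^x(1-\cL)u=\sum_x(f_x-f_{x-1})\cL_{\omega'}^xu+\sum_xf_x\cL_{\omega'}^x(\cL_{\omega'}-\cL)u=O(1).
$$
Since $1-c(1)y\in\cal N$ and $\sum_x|f_x|=O(\sqrt t)$, the replacement changes $I_t$ by $o(1)$.

Next, $\nu_{\omega'}\to\nu$ in $L^1(\R)$ and $\int\nu y=\int\Im m=\pi$. Writing $x=vt+r\sqrt t$ and using Lemma~\ref{lem:asym}, we obtain
$$
\lim_{t\to\infty}I_t=\int f(r)\int\hat k(\varepsilon\omega)\,\e^{\i\omega r/v-\Gamma v\omega^2/2}\,\frac{\d\omega}{2\pi v}\,\d r .
$$
As $\varepsilon\to0$, the inner integral tends to the centered Gaussian density of variance $\Gamma v^3$. With \eqref{eq:smooth}, this proves that the distribution of $(\hat X-vt)/\sqrt t$ converges vaguely to that Gaussian. The limit has mass one, so the convergence is weak.

Now let $\rho$ be arbitrary. The trees built on the vectors $\psi_k\otimes\Omega$, $k\in\Z$, are mutually orthogonal and invariant under $H$ and $\hat X$. Hence the distribution of $\hat X$ at time $t$ is the convolution of $p_t$ with the fixed distribution $\langle\psi_k|\rho|\psi_k\rangle$, and has the same Gaussian limit. Since
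$$
\|\e^{\i qX/\sqrt t}-\e^{\i q\hat X/\sqrt t}\|\le\frac{2J|q|}{F\sqrt t},
$$
L\'evy's continuity theorem transfers the result to $X$. This proves Part~1.

Finally $[H,X]$ is bounded, so ${\rm Tr}\,\rho X^2<\infty$ implies $\langle X^2\rangle_t\le C(1+t^2)$. By Part~1, $X/t$ tends to $v$ in probability, and Part~2 follows by uniform integrability. \qed

\section{Proof of Theorem~\ref{thm:rat}}\label{sec:proof3}

We use only \eqref{eq:rec}--\eqref{eq:ward}, again with $E=1$. Since $X-\hat X$ is bounded, we may work with $\hat X$. Let $F\in\,]1,M[$ be rational, with reduced denominator $q$.

{\sl The spectrum is not purely singular.} Choose letters $s_1,\dots,s_q$ with sum $qF$, and put $z_i=z-\delta_{s_1}-\dots-\delta_{s_i}$. Then $z_q=z$. Keeping one term of \eqref{eq:ward} at each step, we get
$$
y(z)\ge|\Theta(z)|^2\,y(z),\qquad\Theta(z)=\prod_{i=1}^q\lambda\,m(z_i).
$$
So $\Theta$ is analytic and bounded by $1$ in the upper half plane. It does not vanish, and it tends to zero as $z\to\i\infty$. If $m$ had real boundary values almost everywhere, so would $\Theta$. The bounded harmonic function $\Im\Theta$ would then vanish and $\Theta$ would be constant, a contradiction. Hence $\Im m(\xi+\i0)>0$ on a set of positive measure.

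{\sl A bound on the transfer operator.} We use two classical properties of the Stieltjes transform of a probability measure (see \cite{Ga}). Its boundary values exist, and are finite and non-zero, almost everywhere. Also, for every $\varepsilon>0$, the set of $\xi$ where $\sup_{\eta>0}|m(\xi+\i\eta)|>\varepsilon$ has finite measure. So there is a set $\cal G$ of positive measure such that, for $\xi\in\cal G$:
\begin{itemize}
\item $\Im m(\xi+\i0)>0$, and $m$ has finite non-zero boundary values on the lattice $\xi+q^{-1}\Z$;
\item $\lambda^2M\sup_{\eta>0}|m(\,\cdot+\i\eta)|^2\le1/2$ on this lattice, outside a finite set $K$.
\end{itemize}
Put $y_\eta=y(\,\cdot+\i\eta)$ and
$$
\cM_\eta f(\xi)=\lambda^2\sum_s|m(\xi-\delta_s+\i\eta)|^2f(\xi-\delta_s),
$$
so that \eqref{eq:ward} reads $y_\eta=\eta+\cM_\eta y_\eta$.

Fix $\xi\in\cal G$. The limit $y_0(\xi)=\lim_{\eta\downarrow0}y_\eta(\xi)$ is finite and positive. From any point of the lattice one can reach $\xi$ in finitely many steps, because $n$ steps produce all the displacements $nF-k$ with $n\le k\le Mn$. By \eqref{eq:ward}, there is therefore $c_\xi>0$ such that $y_\eta\ge c_\xi$ on $K$ for small $\eta$. On the lattice we now have $1\le y_\eta/c_\xi+1_{K^c}$, $\cM_\eta1_{K^c}\le1/2$ and $\cM_\eta y_\eta\le y_\eta$. As in \eqref{eq:power}, this gives
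\begin{equation}\label{eq:Mbound}
\cM_\eta^x1(\xi)\le2y_\eta(\xi)/c_\xi+1\le C_\xi\qquad\text{for all $x\ge0$ and small $\eta$}.
\end{equation}

{\sl Ballistic motion.} By \eqref{eq:green} and Plancherel's formula,
$$
2\eta\int_0^\infty\e^{-2\eta t}p_t(x)\,\d t=\frac\eta\pi\int|m(\xi+\i\eta)|^2\,\cM_\eta^x1(\xi)\,\d\xi .
$$
Since $\int|m(\xi+\i\eta)|^2y_\eta(\xi)\,\d\xi=\pi$, we obtain for $\varepsilon>0$
$$
2\eta\int_0^\infty\e^{-2\eta t}\sum_{x>\varepsilon/\eta}p_t(x)\,\d t
=\frac1\pi\int|m(\xi+\i\eta)|^2\Big(y_\eta-\eta\sum_{x\le\varepsilon/\eta}\cM_\eta^x1\Big)(\xi)\,\d\xi .
$$
The integrand is non-negative, as one sees by iterating $y_\eta=\eta+\cM_\eta y_\eta$. By \eqref{eq:Mbound} and Fatou's lemma, the lower limit as $\eta\downarrow0$ is at least
$$
\frac1\pi\int_{\cal G}|m(\xi+\i0)|^2\big(y_0(\xi)-\varepsilon C_\xi\big)_+\,\d\xi ,
$$
which is positive for small $\varepsilon$. Hence there is $c_1>0$ such that $\int_0^\infty\e^{-2\eta t}\langle\hat X\rangle_t\,\d t\ge c_1\eta^{-2}$ for small $\eta$. Since $0\le\langle\hat X\rangle_t\le Ct$, the times $t>A/\eta$ contribute less than half of this lower bound if $A$ is large enough. This proves Part~1.

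For fixed $t$, the quantity $J_t(F)=t^{-2}\int_0^t\langle\hat X\rangle_{t'}\,\d t'$ is continuous in $F$, by the Dyson series on the tree. Therefore
$$
\bigcap_{n\ge2}\ \bigcup_{t>n}\big\{F\in\,]1,M[\ :\ J_t(F)\log t>n\big\}
$$
is a $G_\delta$ set. By Part~1 it contains every rational point, so it is dense. On this set $\langle\hat X\rangle_t$ cannot be $O(t/\log t)$, which proves Part~2. \qed

\end{document}
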